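\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,xcolor,ytableau}
\ytableausetup{boxsize=1.45em,centertableaux}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\ov}{\overline}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\wgt}{{\rm wgt}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{A box-by-box proof of the Hamel--King\\ shifted tableau identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hamel and King showed that primed shifted tableaux of shape $\lambda+\delta$,
for $gl(n)$ or for $sp(2n)$, correspond bijectively to pairs made up of an
unshifted tableau of shape $\lambda$ and a staircase whose boxes are filled
independently. We obtain both theorems from one short induction that removes
a box at a time. Each step shifts the entries of some ribbons by one place
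and, in the symplectic case, changes at most one domino. The bijection is
explicit, and its proof uses only the definitions of the tableaux.
The staircase may be replaced by any right-justified Young diagram,
a rectangle giving the dual Cauchy identities.
\end{abstract}

\section{Introduction}

The two products
\begin{equation}
\prod_{1\leq i<j\leq n}(x_i+y_j)
\qquad\hbox{and}\qquad
\prod_{1\leq i<j\leq n}(x_i+t^2x_i^{-1}+y_j+t^2y_j^{-1})
\end{equation}
are deformations of Weyl denominators. At $\y=-\x$ and $t=1$ the first is the
denominator for $gl(n)$ and the second is the part of the denominator for
$sp(2n)$ that comes from the short roots. With $\y$ proportional to $\x$,
Tokuyama~\cite{T88} expanded the first product, multiplied by a Schur function,
as a sum over strict Gelfand patterns. With $\y$ arbitrary, Chapman~\cite{C01}
expanded the product alone as a sum over alternating sign matrices.

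Hamel and King~\cite{HK07} found a common extension of these formulae, along
with a symplectic counterpart. Throughout, $\lambda$ is a partition with at
most $n$ parts, $\delta=(n,n-1,\ldots,1)$ and $\mu=\lambda+\delta$. The
functions below are generating functions of tableaux, recalled in
Section~\ref{sec:background}.

\begin{Proposition}[Hamel and King]\label{Prop-gl}
For $gl(n)$ one has
\begin{align*}
Q_\mu(\x/\y)&=s_\lambda(\x)\prod_{1\leq i\leq j\leq n}(x_i+y_j),\\
P_\mu(\x/\y)&=s_\lambda(\x)\ \prod_{i=1}^n x_i\prod_{1\leq i<j\leq n}(x_i+y_j).
\end{align*}
\end{Proposition}

\begin{Proposition}[Hamel and King]\label{Prop-sp}
For $sp(2n)$ one has
\[
Q_\mu(\x/\y;t)=sp_\lambda(\x;t)
\prod_{1\leq i\leq j\leq n}(x_i+t^2x_i^{-1}+y_j+t^2y_j^{-1}).
\]
\end{Proposition}

They deduced these from two bijections, Theorems 3.1 and 4.1 of~\cite{HK07},
and it is this bijective form that will be proved here. Their construction
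slides each primed entry across the tableau by jeu de taquin. It requires a
comparison of successive sliding paths, an analysis of the collisions that
arise in the symplectic case, and a further argument for the reverse slides.

Three non-bijective methods are also in use. Tokuyama's argument for $gl(n)$
is an induction resting on Pieri's rule. The lattice path method of
Okada~\cite{O90}, developed by Hamel and King to cover factorial versions of
both Propositions~\cite{HK15,HK16}, converts each side into a determinant and
connects the two by row operations. The ice model method of Brubaker, Bump and
Friedberg~\cite{BBF11}, carried over to $sp(2n)$ by Ivanov~\cite{I12}, derives
a symmetry from the Yang--Baxter equation, with additional relations at the
U-turn boundary, and then identifies the character by a specialisation.

The proof given here needs none of these tools, and there are no sliding paths
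to follow. The idea is to let the order of the alphabet change together with
the shape. A single word in symbols $X_i$ and $Y_j$ specifies the order, the
shape, and a bound on the entries of each row and column. The shifted tableaux
belong to the word $X_1Y_1\cdots X_nY_n$ and the unshifted ones to
$Y_1\cdots Y_nX_1\cdots X_n$. Replacing $X_iY_j$ by $Y_jX_i$ removes the box
$(i,j)$ and releases the $(i,j)$th factor of the product. This one step is all
that has to be checked. It concerns two letters for $gl(n)$ and four for
$sp(2n)$, and its inverse can be read off from its definition.

The moves used within the step are borrowed. The shift along a ribbon is the
standard way of showing that a supersymmetric Schur function does not depend
on the order of its alphabet. It is a simple case of tableau
switching~\cite{BSS96}; see also Remmel~\cite{R84} and Foley and
King~\cite{FK20}. The two domino replacements are among the moves
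of~\cite{HK07}, which is the closest earlier work, and building a bijection box
by box is in the spirit of Fomin's growth diagrams~\cite{F95}. Our contribution
is the family of intermediate tableaux, which we have not seen elsewhere, and
the resulting reduction of both theorems to a check at one corner.

Section~\ref{sec:background} collects the definitions. The whole proof is in
Section~\ref{subsec:main}, and is followed by an example and by the deduction
of Propositions~\ref{Prop-gl} and~\ref{Prop-sp}. Section~\ref{sec:cauchy}
records what the same bijection gives for a rectangle.

\section{Background}\label{sec:background}

\subsection{Letters and weights}

The letters come in ordered \emph{blocks}, $X_i$ unprimed and $Y_j$ primed:
\[
\begin{array}{lll}
gl(n): & X_i=\{i\}, & Y_j=\{j'\};\\[2pt]
sp(2n): & X_i=\{\ov i<i\}, & Y_j=\{\ov j'<j'\}.
\end{array}
\]
Everything below applies to both cases unless one is named. The letters $i$,
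$\ov i$, $j'$, $\ov j'$ have weights $x_i$, $t^2x_i^{-1}$, $y_j$, $t^2y_j^{-1}$,
and the weight $\wgt$ of a filling of boxes is the product of the weights of its
entries. This monomial records both of the statistics of~\cite{HK07}, namely
the weight vector and the number of barred entries.

Boxes $(r,s)$ have matrix coordinates. Given a total order on the letters, a
\emph{tableau} on a set of boxes is a filling such that

\smallskip
\begin{tabular}{rl}
T1& if $a$ is directly left of $b$, then $a<b$, or $a=b$ is unprimed;\\
T2& if $a$ is directly above $b$, then $a<b$, or $a=b$ is primed.
\end{tabular}
\smallskip

\noindent
A \emph{skew diagram} is a finite set of boxes which, whenever it contains
$(r,s)$ and $(r',s')$ with $r\leq r'$ and $s\leq s'$, contains the rectangle
that they span. If a filling of a skew diagram weakly increases along rows and
columns, then the boxes whose entries lie in a given interval clearly form a
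skew diagram too.

\subsection{$gl(n)$ and $sp(2n)$ tableaux}

Write $F^\lambda=\{(r,s):1\leq s\leq\lambda_r\}$ for the Young diagram of
$\lambda$, and $SF^\mu=\{(r,s):1\leq r\leq n,\ r\leq s\leq n+\lambda_r\}$ for the
shifted diagram of $\mu$. The set ${\cal T}^\lambda$ consists of the tableaux on
$F^\lambda$ in the unprimed letters, ordered by $X_1<\cdots<X_n$, such that

\smallskip
\begin{tabular}{rl}
T3& no letter of $X_k$ lies below row $k$.
\end{tabular}
\smallskip

\noindent
For $gl(n)$ this follows from T2. For $sp(2n)$ it is King's symplectic
condition~\cite{K76}.

The set ${\cal QST}^\mu$ consists of the tableaux on $SF^\mu$, for the order
\begin{equation}\label{Eq-order}
1'<1<\cdots<n'<n
\qquad\hbox{or}\qquad
\ov1'<\ov1<1'<1<\cdots<\ov n'<\ov n<n'<n,
\end{equation}
such that

\smallskip
\begin{tabular}{rl}
Q& the entry at $(k,k)$ lies in $X_k\cup Y_k$, for $1\leq k\leq n$.
\end{tabular}
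\smallskip

\noindent
For $gl(n)$ this condition is again automatic. Indeed T1 and T2 prevent the
entries at $(k,k)$, $(k,k+1)$ and $(k+1,k+1)$ from all lying in one set
$\{l',l\}$, so the $n$ diagonal entries strictly increase even when primes are
ignored.

The set ${\cal QD}^\delta$ consists of all fillings of $SF^\delta$ in which the
entry at $(i,j)$ lies in $X_i\cup Y_j$. For $gl(n)$, forbidding primes on the
main diagonal gives the subsets ${\cal PST}^\mu\subset{\cal QST}^\mu$ and
${\cal PD}^\delta\subset{\cal QD}^\delta$.

For $gl(n)$ the sums of the weights over ${\cal T}^\lambda$, ${\cal QST}^\mu$
and ${\cal PST}^\mu$ are, by definition, $s_\lambda(\x)$, $Q_\mu(\x/\y)$ and
$P_\mu(\x/\y)$. For $sp(2n)$ the sums over ${\cal T}^\lambda$ and
${\cal QST}^\mu$ are $sp_\lambda(\x;t)$ and $Q_\mu(\x/\y;t)$.

\subsection{Tableaux attached to a word}

Let $w$ be a word obtained by shuffling $X_1X_2\cdots X_n$ with
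$Y_1Y_2\cdots Y_m$. Reading its blocks from left to right orders all the
letters. Put
\[
D_w=\{(i,j): X_i\hbox{ precedes }Y_j\hbox{ in }w\},\qquad
F_w^\lambda=D_w\cup\{(r,m+s):(r,s)\in F^\lambda\}.
\]
Thus if each $X$ is read as a step down and each $Y$ as a step right, then
$D_w$ is the part of the $n\times m$ rectangle above the path $w$, and
$F^\lambda$ is attached on the right of the rectangle.

A \emph{$w$-tableau} is a tableau on $F_w^\lambda$, for the order given by $w$,
such that

\smallskip
\begin{tabular}{rl}
W1& row $r$ has no entry from a block preceding $X_r$, for $1\leq r\leq n$;\\
W2& column $s$ has no entry from a block following $Y_s$, for $1\leq s\leq m$.
\end{tabular}
\smallskip

\noindent
Let ${\cal W}_w^\lambda$ be the set of $w$-tableaux, and let ${\cal D}_w$ be the
set of all fillings of $D_w$ in which the entry at $(i,j)$ lies in
$X_i\cup Y_j$.

\section{The $gl(n)$ and $sp(2n)$ bijection}\label{sec:bijection}

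\subsection{Main Result}\label{subsec:main}

\begin{Theorem}\label{The-w}
For every word $w$ there is a weight preserving bijection
\[
{\cal W}_w^\lambda\ \longrightarrow\ {\cal D}_w\times{\cal T}^\lambda .
\]
\end{Theorem}

\noindent{\bf Proof}\ \
We use induction on $|D_w|$. If $D_w$ is empty then
$w=Y_1\cdots Y_mX_1\cdots X_n$. In this case W2 is vacuous, while W1 excludes
the primed letters and imposes T3. So ${\cal W}_w^\lambda$ is ${\cal T}^\lambda$,
moved $m$ columns to the right.

Otherwise some $X_i$ is immediately followed by some $Y_j$. Interchange them to
obtain a word $v$. Then $F_v^\lambda$ is $F_w^\lambda$ with the box $c=(i,j)$
removed, and it suffices to find a weight preserving bijection
\begin{equation}\label{Eq-step}
{\cal W}_w^\lambda\ \longrightarrow\ (X_i\cup Y_j)\times{\cal W}_v^\lambda .
\end{equation}

\medskip\noindent{\it Step 1: setting the other letters aside.}\ \
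Call the letters of $X_i\cup Y_j$ \emph{middle}, the earlier ones \emph{low} and
the later ones \emph{high}. For rows $r\neq i$ and columns $s\neq j$, the
conditions W1 and W2 are the same for $w$ as for $v$, and treat all middle
letters alike. They ban middle letters from rows $r>i$ and columns $s<j$.
For row $i$ and column $j$, the word $w$ requires (a) below, and $v$ requires
both (a) and (b):

\smallskip
\begin{tabular}{rl}
(a)& row $i$ has no low letter, and column $j$ has no high letter;\\
(b)& row $i$ has no letter of $Y_j$, and column $j$ has no letter of $X_i$.
\end{tabular}
\smallskip

A \emph{frame} is a filling of $F_w^\lambda$ by low letters, high letters and
stars which, with a star counted as a middle letter, satisfies W1 and W2 for
$w$, and satisfies T1 and T2 except between two stars. By (a), the box $c$ is
starred. Replacing the middle letters of a $w$-tableau by stars gives a frame.
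So does doing this to a $v$-tableau and adding a star at $c$. For the only
possible neighbours of $c$ in $F_w^\lambda$ are the box above it, whose entry
is not high, and the box to its right, whose entry is not low.

Fix a frame and let $\theta$ be its set of starred boxes. It lies in the part
of $F_w^\lambda$ in rows $\leq i$ and columns $\geq j$. This part is an ordinary
Young diagram, its row $r$ running from column $j$ to column $m+\lambda_r$.
Hence $\theta$ is a skew diagram containing $c$, with no box in a lower row or
an earlier column than $c$.

The $w$-tableaux with this frame amount to the tableaux on $\theta$ in the
middle letters, for the order $X_i<Y_j$. The $v$-tableaux with this frame amount
to the tableaux on $\theta\setminus\{c\}$, for the order $Y_j<X_i$, that
satisfy~(b). Consider two sets of fillings of $\theta$ by middle letters:

\smallskip
\begin{tabular}{rl}
${\cal A}$:& the tableaux for the order $Y_j<X_i$;\\
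${\cal B}$:& the fillings with any entry at $c$ which, on $\theta\setminus\{c\}$,\\
           & are tableaux for the order $Y_j<X_i$ and satisfy (b).
\end{tabular}
\smallskip

\noindent
To obtain (\ref{Eq-step}), we map the tableaux on $\theta$ for $X_i<Y_j$
bijectively to $\cal A$, and then $\cal A$ bijectively to $\cal B$.

\medskip\noindent{\it Step 2: shifting ribbons.}\ \
Suppose that an unprimed letter $u$ and a primed letter $p$ are consecutive in
the order, and that we wish to exchange them. In a tableau on $\theta$ they
occupy a skew diagram $\rho$. Every other letter compares in the same way with
both, so only $\rho$ has to be refilled. Within $\rho$, T1 and T2 say:

\smallskip
\begin{tabular}{rl}
for $u<p$:& a box with a right neighbour holds $u$,\\
          & and a box with an upper neighbour holds $p$;\\
for $p<u$:& a box with a left neighbour holds $u$,\\
          & and a box with a lower neighbour holds $p$.
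\end{tabular}
\smallskip

\noindent
In either case $\rho$ has no $2\times2$ square, so its edge-connected
components are ribbons. Walk along one of them from lower left to upper right,
writing $u$ for each step right and $p$ for each step up, and call the resulting
word $\sigma$. The first condition says that the entries along the ribbon read
$\sigma z$, and the second that they read $z\sigma$, with $z\in\{u,p\}$
arbitrary. Therefore applying
\begin{equation}\label{Eq-shift}
\sigma z\ \longleftrightarrow\ z\sigma
\end{equation}
to every ribbon is a weight preserving bijection between the tableaux for the
two orders. One such exchange takes us from $X_i<Y_j$ to $Y_j<X_i$ for $gl(n)$.
For $sp(2n)$ we use four, through the orders
\begin{equation}\label{Eq-four}
(\ov i,i,\ov j',j')\to(\ov i,\ov j',i,j')\to(\ov j',\ov i,i,j')
\to(\ov j',\ov i,j',i)\to(\ov j',j',\ov i,i).
\end{equation}

\medskip\noindent{\it Step 3: freeing the corner.}\ \
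Let $N$ and $E$ be the entries directly above and directly right of $c$. Here
and below, a condition on a box outside $\theta$ is void. Members of both
$\cal A$ and $\cal B$ are tableaux away from $c$. Beyond this, $\cal A$ requires
T1 and T2 between $c$ and its neighbours. The set $\cal B$ requires (b) instead,
and since rows and columns weakly increase, (b) just says that $N$ is primed
and $E$ is unprimed.

For $gl(n)$, where the only letters are $j'<i$, these requirements are the
same. Thus ${\cal A}={\cal B}$ and the proof is complete.

For $sp(2n)$ the letters are $\ov j'<j'<\ov i<i$. We leave
${\cal A}\cap{\cal B}$ fixed and match ${\cal A}\setminus{\cal B}$ with
${\cal B}\setminus{\cal A}$ by the following replacements, in which $c$ is
shaded:
\begin{equation}\label{Eq-domino}
\begin{ytableau} \ov i\\ *(lightgray) i\end{ytableau}
\ \longleftrightarrow\
\begin{ytableau} j'\\ *(lightgray)\ov j'\end{ytableau}
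\qquad\qquad
\begin{ytableau} *(lightgray)\ov j' & j'\end{ytableau}
\ \longleftrightarrow\
\begin{ytableau} *(lightgray) i & \ov i\end{ytableau}
\end{equation}
All four dominoes have weight $t^2$. In $\cal A$, an unprimed $N$ needs a larger
entry at $c$, and a primed $E$ needs a smaller one. So a member of $\cal A$ lies
outside $\cal B$ exactly when it has a domino shown on the left of an arrow.
A member of $\cal B$ lies outside $\cal A$ exactly when the entry at $c$ is
smaller than the primed $N$ or larger than the unprimed $E$, that is, when it
has a domino shown on the right of an arrow. In each case the entry at $c$
determines which of the two dominoes occurs.

It remains to see that the two sides of an arrow admit the same fillings of the
rest of $\theta$. The unshaded box holds $\ov i$ on one side and $j'$ on the
other. Each of these letters admits exactly the primed letters directly above
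it, and exactly the unprimed letters directly to its right. The only other
neighbour of a vertical domino is $E$. If it is present then so is the box
above it, because $\theta$ is skew. That box is to the right of the unshaded
one, so its entry is unprimed, and T2 forces $E=i$, which both sides allow.
The only other neighbour of a horizontal domino is $N$. If it is present then
so is the box to its right. That box is above the unshaded one, so its entry is
primed, and T1 forces $N=\ov j'$, which both sides allow.
\qed

The bijections of~\cite[Theorems 3.1 and 4.1]{HK07} are asserted between the
sets that belong to the alternating word.

\begin{Theorem}[Hamel and King]\label{The-HK}
For both $gl(n)$ and $sp(2n)$ there is a weight preserving bijection
${\cal QST}^\mu\to{\cal QD}^\delta\times{\cal T}^\lambda$. For $gl(n)$ it
restricts to a bijection
${\cal PST}^\mu\to{\cal PD}^\delta\times{\cal T}^\lambda$.
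\end{Theorem}

\noindent{\bf Proof}\ \
Take $w=X_1Y_1X_2Y_2\cdots X_nY_n$, so that $F_w^\lambda=SF^\mu$ and
${\cal D}_w={\cal QD}^\delta$. The box $(k,k)$ is the first of its row and the
last of its column, so W1 and W2 together are equivalent to Q. The definitions
of ${\cal QST}^\mu$ and ${\cal W}_w^\lambda$ therefore differ only in the order
within each $X_k\cup Y_k$. In either order, Q confines these letters to rows
$\leq k$ and columns $\geq k$, where they fill a skew diagram. On this diagram,
for each $k$, run backwards the single exchange of Step~2 for $gl(n)$, or the
first three exchanges of (\ref{Eq-four}) for $sp(2n)$. This maps
${\cal QST}^\mu$ bijectively to ${\cal W}_w^\lambda$, and Theorem~\ref{The-w}
applies.

We may choose to remove the diagonal boxes first. These removals act on
disjoint sets of boxes, and each begins by undoing the preliminary exchanges
just made. For $gl(n)$ nothing else happens, so the diagonal of the original
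tableau becomes the diagonal of its image in ${\cal QD}^\delta$. This gives the
last assertion.
\qed

\subsection{Example}

Consider $sp(6)$ with $\lambda=(2,2,0)$ and $\mu=(5,4,1)$. We leave each removed
box in place, shaded, with the letter that it has released. At a diagonal box
only the last exchange of (\ref{Eq-four}) is needed, and in the tableau below
it has no effect. The vertical replacement of (\ref{Eq-domino}) is used at
$(2,2)$:
\[
QST=\
\begin{ytableau}
\ov1 & \ov2 & \ov2 & \ov3' & 3'\\
\none & 2 & 2 & \ov3' & 3\\
\none & \none & 3'
\end{ytableau}
\ \longrightarrow\
\begin{ytableau}
*(lightgray)\ov1 & 2' & \ov2 & \ov3' & 3'\\
\none & *(lightgray)\ov2' & 2 & \ov3' & 3\\
\none & \none & *(lightgray)3'
\end{ytableau}
\]
The word is now $Y_1X_1Y_2X_2Y_3X_3$. To remove $(2,3)$ we look at the five
boxes holding letters of $X_2\cup Y_3$. The third exchange changes nothing, and
the other three give
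\[
\begin{ytableau}\ov2&\ov3'&3'\\ 2&\ov3'\end{ytableau}
\ \xrightarrow{2,\,\ov3'}\
\begin{ytableau}\ov2&\ov3'&3'\\ \ov3'&2\end{ytableau}
\ \xrightarrow{\ov2,\,\ov3'}\
\begin{ytableau}\ov3'&\ov2&3'\\ \ov3'&2\end{ytableau}
\ \xrightarrow{\ov2,\,3'}\
\begin{ytableau}\ov3'&3'&\ov2\\ \ov3'&2\end{ytableau}
\]
Here $N$ is primed and $E$ is unprimed, so the corner releases $\ov3'$. Next
$(1,2)$ releases its $2'$. Finally the horizontal replacement is used at
$(1,3)$:
\[
\begin{ytableau}
*(lightgray)\ov1 & *(lightgray)2' & \ov3' & 3' & \ov2\\
\none & *(lightgray)\ov2' & *(lightgray)\ov3' & 2 & 3\\
\none & \none & *(lightgray)3'
\end{ytableau}
\ \longrightarrow\
\begin{ytableau}
*(lightgray)\ov1 & *(lightgray)2' & *(lightgray)1 & \ov1 & \ov2\\
\none & *(lightgray)\ov2' & *(lightgray)\ov3' & 2 & 3\\
\none & \none & *(lightgray)3'
\end{ytableau}
\]
The shaded part lies in ${\cal QD}^\delta$ and has weight $t^6$. The rest lies
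in ${\cal T}^\lambda$ and has weight $t^4x_1^{-1}x_3$. The product of the two is
$\wgt(QST)=t^{10}x_1^{-1}x_3$.

\subsection{Corollaries}

The entries of a member of ${\cal D}_w$ are chosen independently, so summing
weights in Theorem~\ref{The-w} gives a factorisation for every word.

\begin{Corollary}\label{Cor-w}
The sum of the weights of all $w$-tableaux on $F_w^\lambda$ is
\[
s_\lambda(\x)\prod_{(i,j)\in D_w}(x_i+y_j)
\qquad\hbox{or}\qquad
sp_\lambda(\x;t)\prod_{(i,j)\in D_w}(x_i+t^2x_i^{-1}+y_j+t^2y_j^{-1}),
\]
for $gl(n)$ and $sp(2n)$ respectively.
\end{Corollary}

Summing weights in Theorem~\ref{The-HK} in the same way gives the two formulae
for $Q_\mu$. In ${\cal PD}^\delta$ the box $(i,i)$ contributes $x_i$ in place of
$x_i+y_i$, which gives the formula for $P_\mu$. This proves
Propositions~\ref{Prop-gl} and~\ref{Prop-sp}.

\section{Connection to Dual Cauchy Identities}\label{sec:cauchy}

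Take $w=X_1\cdots X_nY_1\cdots Y_m$ and $\lambda=0$, so that $F_w^\lambda$ is the
$n\times m$ rectangle. By W1, the unprimed entries of a $w$-tableau form an
arbitrary member of ${\cal T}^\nu$ for some $\nu\subseteq(m^n)$. Move each primed
entry from $(r,s)$ to $(m+1-s,n+1-r)$, and rename the letters of
$Y_1,\ldots,Y_m$ as those of $X_1,\ldots,X_m$ in reverse order. Then W2 becomes
T3, and we obtain an arbitrary $gl(m)$ or $sp(2m)$ tableau of shape
$\nu^\dagger=(n-\nu'_m,\ldots,n-\nu'_1)$, where $\nu'$ is the conjugate of $\nu$.
Set $t=1$. The renaming reverses the variables $y_j$, and in the symplectic
case inverts them, which leaves a character unchanged.
Corollary~\ref{Cor-w} thus yields the following known identities.

\begin{Corollary}
For $\x=(x_1,\ldots,x_n)$ and $\y=(y_1,\ldots,y_m)$,
\begin{align*}
\sum_{\nu\subseteq(m^n)}s_\nu(\x)\,s_{\nu^\dagger}(\y)
 &=\prod_{i=1}^n\prod_{j=1}^m(x_i+y_j),\\
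\sum_{\nu\subseteq(m^n)}sp_\nu(\x;1)\,sp_{\nu^\dagger}(\y;1)
 &=\prod_{i=1}^n\prod_{j=1}^m(x_i+x_i^{-1}+y_j+y_j^{-1}).
\end{align*}
\end{Corollary}

Earlier bijective proofs of the second identity are due to Terada~\cite{Te93}
and to Hamel and King~\cite{HK11}. For the same word and general $\lambda$, the
$gl(n)$ case of Corollary~\ref{Cor-w} is the factorisation theorem of Berele
and Regev~\cite{BR87} for the shape $(m^n)+\lambda$, which was proved
bijectively by Remmel~\cite{R90}.

\end{document}
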